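\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry,stmaryrd}
\usepackage[hidelinks]{hyperref}

\swapnumbers

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\car}{char}

\newcommand{\bb}{\mathbf{b}}
\newcommand{\lc}{\llbracket}
\newcommand{\rc}{\rrbracket}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
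\newtheorem*{theoremB}{Theorem B}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}

\numberwithin{equation}{theorem}
\newcommand{\rref}[1]{(\ref{#1})}

\begin{document}

\begin{abstract}
Let an arbitrary finite group act on a smooth projective variety of dimension \(n\), and assume that the length of every orbit is divisible by an integer \(m\) prime to the characteristic.
We determine the resulting restrictions on the Chern numbers: the Euler number is divisible by \(m\), every Chern number is divisible by the square root of \(m\), and nothing more can be said.
This is exact when \(m\) has no prime factor \(\leq n+1\), and holds in general up to a factor depending only on \(n\).
The main step is to show that, on any projective scheme, the greatest common divisor of the orbit lengths divides a constant times the square of the Euler characteristic of any equivariant coherent sheaf.
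\end{abstract}

\title{Orbits of finite groups and square roots of Chern numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let \(k\) be an algebraically closed field, and \(G\) a finite group acting on a smooth projective \(k\)-variety \(X\) of dimension \(n\).
Denote by \(\delta(X,G)\) the greatest common divisor of the lengths of the orbits.
When \(G\) is a \(p\)-group this is the length of a shortest orbit, and it equals \(1\) precisely when there is a fixed point.

If \(G\) is abelian, of order invertible in \(k\), then \(\delta(X,G)\) divides all Chern numbers of \(X\) \cite{fpt}, \cite[\S3]{KZ}.
This divisibility is the source of the fixed point theorem for abelian \(p\)-groups.
It is known to fail for nonabelian groups: Koll\'ar and Zhuang \cite[\S3]{KZ} give a surface with an action of a group of order \(32\), where it fails by a factor \(2\).
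In this paper we find the correct statement for all finite groups.
The failure is unbounded, already for surfaces and for every prime, and what survives is exactly the \emph{square root} of the abelian divisibility.\\

To state the result, consider the Lazard ring \(\Laz=\bigoplus_n \Laz_n\), in which the class \(\lc X \rc \in \Laz_n\) records all the Chern numbers of \(X\).
The Euler number \(\eu(X)=\deg c_n(T_X)\) defines a ring morphism \(\eu \colon \Laz \to \Zz\).
For an integer \(m\geq 1\), let
\[
J_n(m) \subset \Laz_n
\]
be the subgroup generated by the classes of those \(X\) which admit an action of some finite group \(G\) with \(m \mid \delta(X,G)\).
Computing \(J_n(m)\) amounts to finding all linear congruences imposed on the Chern numbers by the orbit lengths.
Let \(\rho(m)\) be the least positive integer whose square is a multiple of \(m\), and set
\[
K_n(m) = \{x \in \rho(m)\Laz_n \text{ such that } m \mid \eu(x)\}.
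\]

\begin{theoremA}
Let \(n\geq 1\), and let \(m\geq 1\) be invertible in \(k\).
If \(m\) has no prime factor \(\leq n+1\), then
\[
J_n(m)=K_n(m).
\]
In general we have \(D_nJ_n(m) \subset K_n(m)\) and \(D_nK_n(m) \subset J_n(m)\), for an explicit integer \(D_n \geq 1\) depending only on \(n\).
\end{theoremA}

Thus, up to scalars, the Euler number is the only linear combination of Chern numbers which sees more than the square root of \(\delta(X,G)\); see \rref{cor:only_Euler}.
When \(m\) is a power of the characteristic no square root appears, and \(J_n(m)=m\Laz_n\); see \rref{prop:J_wild}.

The upper bound for \(J_n(m)\) comes from the following statement, which involves no smoothness or faithfulness assumption.
For a prime \(p\) let us write
\[
\sigma_p(n) = \sum_{j=1}^n \Big\lfloor \frac{j}{p-1} \Big\rfloor, \qquad \text{and} \qquad M_n = \prod_p p^{\sigma_p(n)}.
\]
Observe that \(\sigma_p(n)=0\) when \(p>n+1\).

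\begin{theoremB}
Let a finite group \(G\) act on a projective \(k\)-scheme \(X\) of dimension \(\leq n\), and let \(\Fc\) be a \(G\)-equivariant coherent sheaf on \(X\).
Then
\[
\delta(X,G) \quad \text{divides} \quad \big(M_n \cdot \chi(X,\Fc)\big)^2.
\]
\end{theoremB}

A familiar instance is that of an ample line bundle \(L\) on a complex abelian variety, where the translations preserving \(L\) form a group of order \(\chi(L)^2\) acting freely \cite[\S16]{Mumford}.
Theorem B says that, up to the constant, no action does worse.

For an individual Chern number, the constant can be made independent of the dimension.
We show in \rref{th:long}, in characteristic zero, that for the Chern number of the tangent bundle indexed by a partition \(\alpha\) one may replace \(M_n\) with \(M_{n-\ell(\alpha)}\), where \(\ell(\alpha)\) is the length of \(\alpha\).
This is most useful for long partitions, that is, in the range where the bounds of \cite{modp} on the dimension of the fixed locus are weakest.

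Applications are given in \S\ref{sect:app}.
For instance, a finite \(p\)-group, with \(p \neq \car k\), acting faithfully on a connected \(X\) having a Chern number \(c\neq 0\) contains an abelian subgroup whose index divides \(n!\,M_n^2c^2\).\\

To prove Theorem B we reduce to a \(p\)-group, and divide \(X\) by one subgroup of order \(p\) at a time, keeping an eigensheaf of \(\Fc\) at each step.
When the group permutes the eigensheaves, the orbits shrink by a factor at most \(p^2\), while the Euler characteristic is divided by \(p\).
This is where the square comes from.
When the group preserves them, either the Euler characteristic again loses a factor \(p\), or a comparison between a periodic sequence and a Hilbert polynomial allows us to move to a fixed locus, which has smaller dimension.
For the lower bound in Theorem A, we make Heisenberg groups act on a family of varieties fibered over an elliptic curve, one in each dimension \(\geq 2\).
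Their classes, together with that of \(\Pp^1\), generate \(\Laz\otimes\Qq\).

We do not determine the group \(J_n(m)\) exactly at the primes \(p\leq n+1\).
The exponent \(\sigma_p(n)\) is quadratic in \(n\), whereas the examples of \rref{ex:Fermat} only show that a linear term is needed.\\

\textbf{Relation to earlier work.}
For a given diagonalizable group, the restrictions that Chern numbers impose on the existence and the dimension of the fixed locus were determined by Haution \cite{modp,diag}.
For a nonabelian \(p\)-group, he proved that a Chern number prime to \(p\) forces a fixed point when \(n<p\) \cite{fpt}, and more generally when \(n\) is less than the dimension of every nonabelian representation \cite{ed}.
The closest earlier result is \cite[Theorem~3]{ed}: if \(p \neq \car k\) and the connected variety \(X\) has a Chern number of \(p\)-adic valuation \(v\), then a \(p\)-group \(G\) acts on \(X\) through a subgroup of \(\GL_{p^vn}(k)\).
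Combined with the abelian case, this gives \(\log_p\delta(X,G) \leq v+p^vn/(p-1)\).
Theorem B replaces this exponential function of \(v\) with \(2v+2\sigma_p(n)\), and the coefficient \(2\) is optimal.

The d\'evissage of Euler characteristics that we use is modeled on \cite{ELW} and \cite{fpt}, and the passage to the stabilizer of an eigensheaf is Clifford's classical argument.
Our examples are built from Mumford's theta groups \cite[\S23]{Mumford}, whose actions on surfaces were used by Zarhin \cite{Zarhin} in connection with the Jordan property.

\section{Orbits and Euler characteristics}

Throughout, \(k\) is an algebraically closed field and \(p\) a prime number.
We write \(v_p\) for the \(p\)-adic valuation, with \(v_p(0)=\infty\).
A variety is a quasi-projective \(k\)-scheme, possibly reducible or nonreduced, and its points are its \(k\)-points.
Group actions are not assumed to be faithful.

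\begin{definition}
Let a finite group \(G\) act on a variety \(X\).
We denote by \(\delta(X,G)\) the greatest common divisor of the lengths of the \(G\)-orbits in \(X(k)\), with \(\delta(\varnothing,G)=0\).
When \(G\) is a \(p\)-group, we set
\[
e(X,G)=v_p(\delta(X,G)) \in \Nn\cup\{\infty\}.
\]
\end{definition}

\begin{para}
\label{p:map}
If there is a \(G\)-equivariant morphism \(X' \to X\), then \(\delta(X,G)\) divides \(\delta(X',G)\).
\end{para}

\begin{para}
\label{p:subgroup}
If \(H\subset G\) is a subgroup, then \(\delta(X,G)\) divides \([G:H]\cdot\delta(X,H)\).
In particular, when \(P\) is a Sylow \(p\)-subgroup of \(G\), we have \(v_p(\delta(X,G)) \leq e(X,P)\).
\end{para}

\begin{para}
\label{p:G0}
By a \emph{\(G\)-sheaf} we mean a \(G\)-equivariant coherent sheaf, and we denote by \(K_0'(X;G)\) the Grothendieck group of \(G\)-sheaves on \(X\).
For a \(G\)-invariant closed subvariety \(W \subset X\), the sequence
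\[
K_0'(W;G) \to K_0'(X;G) \to K_0'(X\smallsetminus W;G) \to 0
\]
is exact \cite[\S2]{Thomason}.
When \(X\) is projective, the Euler characteristic
\[
\chi(\Fc)=\chi(X,\Fc)=\sum_i(-1)^i\dim_kH^i(X,\Fc)
\]
defines a morphism \(\chi\colon K_0'(X;G) \to \Zz\), compatible with pushforwards.
\end{para}

\begin{definition}
When a finite \(p\)-group \(G\) acts on a projective variety \(X\), we set
\[
w(X,G)=\min\{v_p(\chi(x)), \text{ for } x \in K_0'(X;G)\} \in \Nn\cup\{\infty\}.
\]
This minimum is attained by the class of a \(G\)-sheaf.
\end{definition}

\begin{para}
\label{p:congruence}
It follows from \rref{p:G0} that if \(x,y\in K_0'(X;G)\) have the same restriction to \(X\smallsetminus W\), then
\[
v_p(\chi(x)-\chi(y)) \geq w(W,G).
\]
\end{para}

\begin{lemma}
\label{lemm:integral}
Let a finite \(p\)-group \(G\) act on a projective variety \(X\) of dimension \(\leq n\).
Let \(\Fc\) be a \(G\)-sheaf on \(X\) such that \(v=v_p(\chi(\Fc))\) is finite.
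Then one of the following holds.
\begin{enumerate}[(i)]
\item There is a \(G\)-invariant closed subvariety \(B\subset X\) such that \(\dim B<n\) and \(w(B,G)\leq v\).
\item There is an irreducible component \(X'\) of \(X\) with its reduced structure, whose stabilizer \(G'\) has index \(p^s\) in \(G\), and a \(G'\)-sheaf \(\Fc'\) on \(X'\), which is a \(G'\)-equivariant subquotient of \(\Fc\), such that \(v_p(\chi(\Fc'))\leq v-s\).
\end{enumerate}
\end{lemma}
\begin{proof}
Filter \(\Fc\) using the powers of the nilradical of \(\Oc_X\).
One of the graded pieces \(\Fc_1\) satisfies \(v_p(\chi(\Fc_1))\leq v\).
Let \(X_1,\dots,X_r\) be the reduced irreducible components of \(X\), and \(B\) the union of their pairwise intersections, so that \(\dim B<n\).
The morphism of \(G\)-sheaves \(\Fc_1 \to \bigoplus_i\Fc_1|_{X_i}\) is an isomorphism outside \(B\).
If \(w(B,G)>v\), it follows from \rref{p:congruence} that \(\sum_i\chi(\Fc_1|_{X_i})\) has valuation \(\leq v\).
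The same is then true of the partial sum over some \(G\)-orbit of components.
If \(X'\) belongs to that orbit, the partial sum equals \([G:G']\cdot\chi(\Fc_1|_{X'})\).
\end{proof}

\section{\texorpdfstring{Quotients of degree \(p\)}{Quotients of degree p}}

\begin{lemma}
\label{lemm:periodic}
Let \(n,v,w\in\Nn\).
Let \((a_i, i\in \Nn)\) be a sequence of integers of period \(p\), and \(P\in\Qq[t]\) a polynomial of degree \(\leq n\), such that \(P(i)\in a_i+p^w\Zz\) for all \(i\in\Nn\).
Assume that \(p^v\) divides each \(a_i\), and that \(v_p(a_0+\dots+a_{p-1})=v\).
Then
\[
w\leq v+\Big\lfloor\frac{n}{p-1}\Big\rfloor.
\]
\end{lemma}
\begin{proof}
Let \(\zeta\in\mathbb{C}\) be a primitive \(p\)-th root of unity.
For a sequence of integers \(b\) of period \(p\), set \(\theta(b)=\sum_{i=0}^{p-1}b_i\zeta^i \in \Zz[\zeta]\).
The map \(\theta\) vanishes on constant sequences.
If \(\Delta\) is the operator given by \((\Delta b)_i=b_{i+1}-b_i\), then \(\theta(\Delta b)=(\zeta^{-1}-1)\theta(b)\).
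Since \(\Delta^nP\) is constant, the sequence \(\Delta^na\) is constant modulo \(p^w\), whence
\[
(\zeta^{-1}-1)^n\theta(a)\in p^w\Zz[\zeta].
\]
The ideal \(\mathfrak{p}=(1-\zeta)\) of \(\Zz[\zeta]\) is prime, and \(\mathfrak{p}^{p-1}=(p)\).
The element \(p^{-v}\theta(a)\) lies in \(\Zz[\zeta]\), and is congruent modulo \(\mathfrak{p}\) to \(p^{-v}(a_0+\dots+a_{p-1})\), so that it does not lie in \(\mathfrak{p}\).
Comparing the \(\mathfrak{p}\)-adic valuations gives \(n+(p-1)v\geq(p-1)w\).
\end{proof}

\begin{para}
\label{p:setting}
In the rest of this section, we fix a finite \(p\)-group \(G\) and normal subgroups \(Z\subset A\) of \(G\) with \([A:Z]=p\).
Note that \(A/Z\) is central in \(G/Z\).
We let \(G\) act on an integral projective variety \(X\) of dimension \(\leq n\), in such a way that \(Z\) acts trivially.
Consider the quotient
\[
\pi\colon X\to Y=X/A.
\]
The variety \(Y\) is integral and projective, of the same dimension as \(X\).
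It carries a \(G\)-action for which \(A\) acts trivially.
The preimage of a \(G\)-orbit of length \(l\) is a union of \(G\)-orbits having at most \(pl\) points in total, hence
\begin{equation}
\label{eq:e_quotient}
e(X,G)\leq e(Y,G)+1.
\end{equation}
\end{para}

\begin{para}
\label{p:W}
Assume that \(A\) acts nontrivially on \(X\).
Let \(W\subset Y\) be the reduced image of the fixed locus \(X^A\), and \(U=Y\smallsetminus W\).
Then \(\pi\) is an \(A/Z\)-torsor over \(U\).
The map \(X^A(k)\to W(k)\) is a \(G\)-equivariant bijection, so that
\begin{equation}
\label{eq:e_W}
\dim W<n \quad\text{and}\quad e(X,G)\leq e(W,G).
\end{equation}
\end{para}

\begin{para}
\label{p:eigen}
Assume that \(\car k\neq p\).
Let \(\lambda\colon Z\to k^\times\) be a character invariant under conjugation by \(G\), and \(\Fc\) a \(G\)-sheaf on \(X\) on which \(Z\) acts through \(\lambda\).
The group \(A/\ker\lambda\) is abelian, because its subgroup \(Z/\ker\lambda\) is central with cyclic quotient.
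So \(\lambda\) extends to a character of \(A\).
If \(\mu\) is one extension, then the extensions are the \(p\) characters \(\mu\psi^i\), where \(\psi\) is a nontrivial character of \(A/Z\).
The group \(A\) acts \(\Oc_Y\)-linearly on \(\pi_*\Fc\), which therefore decomposes into eigensheaves
\[
\pi_*\Fc=\bigoplus_{\mu|_Z=\lambda}\Fc_\mu, \qquad\text{so that}\qquad \chi(\Fc)=\sum_{\mu|_Z=\lambda}\chi(\Fc_\mu).
\]
The group \(G\) permutes the \(p\) extensions of \(\lambda\).
Each \(\Fc_\mu\) is equivariant under the stabilizer of \(\mu\), and \(\chi(\Fc_\mu)\) depends only on the \(G\)-orbit of \(\mu\).
\end{para}

\begin{proposition}
\label{prop:fixed_step}
In the situation of \rref{p:eigen}, assume that \(A\) acts nontrivially on \(X\), and that \(v=v_p(\chi(\Fc))\) is finite.
Assume also that every extension \(\mu\) of \(\lambda\) is \(G\)-invariant and satisfies \(v_p(\chi(\Fc_\mu))\geq v\).
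Then
\[
w(W,G)\leq v+\Big\lfloor\frac{n}{p-1}\Big\rfloor.
\]
\end{proposition}
\begin{proof}
Let \(\Lc\subset\pi_*\Oc_X\) be the eigensheaf for the character \(\psi\).
It is a \(G\)-sheaf on \(Y\), since \(\psi\) is \(G\)-invariant.
The fiber of \(\pi\) over a point \(y\in U\) is a free \(A/Z\)-orbit.
Choose a section of \(\pi_*\Oc_X\) near \(y\) taking the value \(1\) at one point of that fiber, and \(0\) at the others.
Its component in \(\Lc\) vanishes nowhere on the fiber, hence is a unit of \(\pi_*\Oc_X\) near \(y\).
It follows that \(\Lc|_U\) is invertible, and that for a fixed extension \(\mu\) of \(\lambda\), multiplication induces isomorphisms of \(G\)-sheaves
\begin{equation}
\label{eq:shift}
(\Fc_\mu\otimes\Lc^{\otimes i})|_U\simeq\Fc_{\mu\psi^i}|_U \quad\text{for all \(i\in\Nn\)}.
\end{equation}

The morphism \(\Proj(\Sym\Lc)\to Y\) is an isomorphism over \(U\).
Let \(Y'\) be the reduced closure of \(U\) in \(\Proj(\Sym\Lc)\), and \(f\colon Y'\to Y\) the projection.
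Then \(Y'\) is a projective variety of dimension \(\leq n\) with a \(G\)-action, and \(\Oc(1)\) is a \(G\)-equivariant line bundle on \(Y'\) extending \(\Lc|_U\).
The function
\[
P(i)=\chi(Y',f^*\Fc_\mu\otimes\Oc(i))
\]
is a polynomial of degree \(\leq n\) (see \cite[Example~18.3.6]{Fulton}).
By \eqref{eq:shift}, the elements \(f_*[f^*\Fc_\mu\otimes\Oc(i)]\) and \([\Fc_{\mu\psi^i}]\) of \(K_0'(Y;G)\) have the same restriction to \(U\).
Setting \(a_i=\chi(\Fc_{\mu\psi^i})\), we deduce from \rref{p:congruence} that \(P(i)\in a_i+p^w\Zz\), for every \(i\in\Nn\) and every \(w\in\Nn\) such that \(w\leq w(W,G)\).
The sequence \((a_i)\) has period \(p\), its terms are divisible by \(p^v\), and \(a_0+\dots+a_{p-1}=\chi(\Fc)\).
The statement now follows from \rref{lemm:periodic}.
\end{proof}

\section{The square root bound}

\begin{theorem}
\label{th:tame}
Assume that \(\car k\neq p\).
If a finite \(p\)-group \(G\) acts on a projective variety \(X\) of dimension \(\leq n\), then
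\[
e(X,G)\leq 2w(X,G)+2\sigma_p(n).
\]
\end{theorem}
\begin{proof}
We use induction on \(n\), starting with the empty variety, for which both sides are infinite.
For a given \(n \in \Nn\), we prove the following statement by a second induction, on the index \([G:Z]\).
\begin{quote}
Let \(G\) be a finite \(p\)-group acting on a projective variety \(X\) of dimension \(\leq n\).
Let \(Z\) be a normal subgroup acting trivially on \(X\), and \(\lambda\) a \(G\)-invariant character of \(Z\).
Let \(\Fc\) be a \(G\)-sheaf on \(X\) on which \(Z\) acts through \(\lambda\), and \(v=v_p(\chi(\Fc))\).
Then \(e(X,G)\leq 2v+2\sigma_p(n)\).
\end{quote}
The theorem is the case \(Z=1\).
We may assume that \(v\) is finite.

Let us apply \rref{lemm:integral}.
In case (i) we have \(e(X,G)\leq e(B,G)\), and we conclude by the induction on \(n\).
In case (ii) the group \(G'\) contains \(Z\), which acts on \(\Fc'\) through \(\lambda\), and \(e(X,G)\leq s+e(X',G')\) by \rref{p:map} and \rref{p:subgroup}.
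So the statement for \((G',X',\Fc')\) implies that for \((G,X,\Fc)\).
As \([G':Z]\leq[G:Z]\), we may assume that \(X\) is integral.

If \(G=Z\), then \(e(X,G)=0\).
Otherwise choose a central subgroup \(A/Z\) of order \(p\) in \(G/Z\), and use the notation of \rref{p:setting} and \rref{p:eigen}.
For an extension \(\mu\) of \(\lambda\), let \(G_\mu\subset G\) be its stabilizer, which contains \(A\).
Since \([G_\mu:A]<[G:Z]\), the induction hypothesis applies to the \(G_\mu\)-sheaf \(\Fc_\mu\) on \(Y\), with the subgroup \(A\) and its character \(\mu\).
It gives
\begin{equation}
\label{eq:induction}
e(Y,G_\mu)\leq 2v_p(\chi(\Fc_\mu))+2\sigma_p(n).
\end{equation}

Assume first that some extension \(\mu\) is not \(G\)-invariant.
Then the \(p\)-group \(G\) permutes the \(p\) extensions transitively, so that \([G:G_\mu]=p\) and \(\chi(\Fc)=p\chi(\Fc_\mu)\).
By \eqref{eq:e_quotient}, \rref{p:subgroup} and \eqref{eq:induction}, we have
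\[
e(X,G)\leq e(Y,G)+1\leq e(Y,G_\mu)+2\leq 2(v-1)+2\sigma_p(n)+2,
\]
as required.

Assume now that \(G_\mu=G\) for every \(\mu\).
At least one extension \(\mu\) satisfies \(v_p(\chi(\Fc_\mu))\leq v\).
If \(A\) acts trivially on \(X\), then \(Y=X\), and we conclude by \eqref{eq:induction}.
If some \(\mu\) satisfies \(v_p(\chi(\Fc_\mu))\leq v-1\), we conclude by \eqref{eq:e_quotient} and \eqref{eq:induction}.
In the remaining case the assumptions of \rref{prop:fixed_step} hold.
In particular \(W\neq\varnothing\), and so \(n\geq1\).
Using \eqref{eq:e_W} and the induction on \(n\), we obtain
\[
e(X,G)\leq e(W,G)\leq 2\Big(v+\Big\lfloor\frac{n}{p-1}\Big\rfloor\Big)+2\sigma_p(n-1)=2v+2\sigma_p(n).\qedhere
\]
\end{proof}

In characteristic \(p\) there are no eigensheaves to permute, and the same scheme of proof gives a stronger bound.

\begin{proposition}
\label{prop:wild}
Assume that \(\car k=p\).
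If a finite \(p\)-group \(G\) acts on a projective variety \(X\), then \(e(X,G)\leq w(X,G)\).
\end{proposition}
\begin{proof}
We run the double induction of \rref{th:tame}, taking for \(\lambda\) the trivial character, to prove that \(e(X,G)\leq v\).
As there, we may assume that \(X\) is integral and \(G\neq Z\), and we choose \(A\).
Let \(a\in A\smallsetminus Z\).
The \(\Oc_Y\)-linear endomorphism \(\tau=a-1\) of \(\pi_*\Fc\) is \(G\)-equivariant, since \(a\) is central modulo \(Z\), and \(\tau^p=0\).
The \(G\)-sheaves \(\Fc_j=\ker\tau^{j+1}/\ker\tau^j\), for \(j=0,\dots,p-1\), carry the trivial \(A\)-action.
So by induction \(e(Y,G)\leq v_p(\chi(\Fc_j))\) for each \(j\).
As \(\chi(\Fc)=\sum_j\chi(\Fc_j)\), we are done if \(A\) acts trivially on \(X\).

Otherwise, we use the notation of \rref{p:W}.
The morphisms \(\tau^j\colon\Fc_j\to\Fc_0\) are isomorphisms over \(U\), as one checks after an \'etale base change trivializing the torsor \(\pi\).
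Thus \(v_p(\chi(\Fc)-p\chi(\Fc_0))\geq w(W,G)\) by \rref{p:congruence}.
Therefore either \(w(W,G)\leq v\), and we conclude by \eqref{eq:e_W} and the induction on the dimension, or \(v_p(\chi(\Fc_0))=v-1\), and we conclude by \eqref{eq:e_quotient}.
\end{proof}

The next statement is Theorem B.

\begin{corollary}
\label{cor:B}
Let a finite group \(G\) act on a projective variety \(X\) of dimension \(\leq n\).
Then \(\delta(X,G)\) divides \((M_n\cdot\chi(x))^2\) for every \(x\in K_0'(X;G)\).
\end{corollary}
\begin{proof}
For each prime \(p\), apply \rref{th:tame} or \rref{prop:wild} to a Sylow \(p\)-subgroup, and use \rref{p:subgroup}.
\end{proof}

\begin{example}
\label{ex:Fermat}
Assume that \(p\) is odd and \(\car k\neq p\).
Let \(X\subset\Pp^p\) be the Fermat hypersurface \(x_0^p=x_1^p+\dots+x_p^p\), for which \(\chi(X,\Oc_X)=1\) (it is used in \cite[\S3]{KZ} for abelian groups).
Let the wreath product \(G=\mu_p\wr\Zz/p\) act on the coordinates \(x_1,\dots,x_p\).
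Every subgroup of index \(\leq p\) contains the commutator subgroup, which consists of the elements of \((\mu_p)^p\) with product \(1\).
The latter fixes only the coordinate points of \(\Pp^p\), none of which lies on \(X\).
Hence \(e(X,G)\geq2=2\sigma_p(p-1)\), and equality holds in \rref{th:tame}.
Considering the action of \(G^r\) on \(X^r\), we see that \(\sigma_p(n)\) cannot be replaced with a number smaller than \(\lfloor n/(p-1)\rfloor\).
\end{example}

\section{Chern numbers}

\begin{proposition}
\label{prop:Chern}
Let a finite group \(G\) act on a reduced projective variety \(X\) of pure dimension \(d\).
Let \(\gamma\) be a homogeneous polynomial of degree \(d\), with integral coefficients, in the Chern classes of \(G\)-equivariant vector bundles over \(X\).
Then \(\delta(X,G)\) divides \((M_d\cdot\deg(\gamma\cap[X]))^2\).
\end{proposition}
\begin{proof}
By \rref{cor:B} it suffices to show that \(\deg(\gamma\cap[X])\) lies in the image of the morphism \(\chi\colon K_0'(X;G)\to\Zz\).
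We may assume that \(\gamma=c_{i_1}(E_1)\cdots c_{i_s}(E_s)\).
Using Grothendieck's operations \(\gamma^i\), form the class of equivariant vector bundles
\[
x=\gamma^{i_1}(E_1-\rk E_1)\cdots\gamma^{i_s}(E_s-\rk E_s).
\]
The Chern character of \(\gamma^i(E-\rk E)\) is the \(i\)-th elementary symmetric function of the elements \(\exp(t)-1\), where \(t\) runs over the Chern roots of \(E\).
So the Chern character of \(x\) equals \(\gamma\), up to terms of degree \(>d\).
The Riemann--Roch theorem \cite[Corollary~18.3.1]{Fulton} then gives \(\chi(x)=\deg(\gamma\cap[X])\).
\end{proof}

\begin{para}
\label{p:strata}
Let \(G\) be a finite group of order invertible in \(k\), acting on a smooth variety \(X\).
For a subgroup \(H\), denote by \(X_H\) the locus of points whose stabilizer equals \(H\).
It is open in \(X^H\), hence smooth.
If \(N(H)\) is the normalizer of \(H\), then \(N(H)/H\) acts freely on \(X_H\).
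The subvarieties \(X_H\) form a partition of \(X\).
\end{para}

The next lemma is well known.

\begin{lemma}
\label{lemm:Euler}
Let \(G\) be a finite group of order invertible in \(k\), acting on a smooth projective variety \(X\) of pure dimension \(n\).
Then \(\delta(X,G)\) divides \(\eu(X)=\deg c_n(T_X)\).
\end{lemma}
\begin{proof}
The integer \(\eu(X)\) is the Euler characteristic of the \'etale cohomology of \(X\), and is therefore the sum of the compactly supported Euler characteristics \(\chi_c(X_H)\).
An automorphism without fixed points, whose order is finite and invertible in \(k\), has Lefschetz number zero on compactly supported cohomology (\cite{Verdier}, \cite[Theorem~3.2]{DL}).
So \(\chi_c(X_H)\) is the degree of a virtual character of \(N(H)/H\) vanishing outside the identity, and is thus divisible by \([N(H):H]\).
The conjugates of \(H\) together contribute a multiple of \([G:H]\), which is the length of an orbit if \(X_H\neq\varnothing\).
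\end{proof}

The remainder of this section is not needed for Theorem A.

\begin{lemma}
\label{lemm:invariant}
Assume that \(\car k=0\), and let a finite group \(G\) act on a smooth projective variety \(X\).
Then each \(c_i(T_X)\in\CH(X)\) is the class of a \(G\)-invariant cycle.
\end{lemma}
\begin{proof}
We use MacPherson's transformation \(c_*\) from constructible functions to Chow groups \cite{MacPherson,Kennedy}.
It is additive and commutes with proper pushforwards.
Moreover, when \(D\) is a simple normal crossing divisor in a smooth projective variety \(T\), we have \cite[Theorem~1]{Aluffi}
\begin{equation}
\label{eq:log}
c_*(1_{T\smallsetminus D})=c(\Omega^1_T(\log D)^\vee)\cap[T].
\end{equation}
In particular \(c(T_X)\) is the sum of the classes \(c_*(1_U)\in\CH(X)\), where \(U\) runs over the connected components of the strata \(X_H\) of \rref{p:strata}.
These are permuted by \(G\).
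So it suffices to represent \(c_*(1_U)\) by a cycle invariant under the stabilizer \(G_U\) of \(U\).

The group \(\Gamma=G_U/H\) acts freely on \(U\), and acts on its closure \(\overline{U}\) in \(X\).
Choose a smooth projective compactification \(V\) of \(U/\Gamma\) whose boundary \(D\) is a simple normal crossing divisor, and such that \(U/\Gamma\to\overline{U}/\Gamma\) extends to \(V\).
Let \(\pi\colon S\to V\) be the normalization of \(V\) in the function field of \(U\).
Then \(\Gamma\) acts on \(S\), and the inclusion of \(U\) extends to a \(\Gamma\)-equivariant morphism \(g\colon S\to\overline{U}\).
By Abhyankar's lemma, \(U\subset S\) is a toroidal embedding without self-intersection, and \(\pi\) is \'etale locally the toric morphism given by an inclusion of lattices of finite index.
In particular \(S\) is Cohen--Macaulay, so that \(\pi\) is flat.
Let \(h\colon T\to S\) be a projective toroidal resolution \cite[Chapter~II]{KKMS}.
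The sheaf of logarithmic \(1\)-forms on \(T\) is the pullback of \(\Omega^1_V(\log D)\).
Let \(z\) be a cycle on \(V\) representing \(c(\Omega_V^1(\log D)^\vee)\cap[V]\).
By \eqref{eq:log} and the projection formula for \(h\), the class \(c_*(1_U)\) is represented by the cycle \(g_*\pi^*z\), which is \(\Gamma\)-invariant.
\end{proof}

\begin{para}
For a partition \(\alpha\), of weight \(|\alpha|\) and length \(\ell(\alpha)\), we denote by \(c_\alpha\) the Conner--Floyd Chern class, that is, the monomial symmetric function of the Chern roots associated with \(\alpha\).
\end{para}

\begin{theorem}
\label{th:long}
Assume that \(\car k=0\).
Let a finite group \(G\) act on a smooth projective variety \(X\) of pure dimension \(n\), and let \(\alpha\) be a partition of weight \(n\).
Then
\[
\delta(X,G)\quad\text{divides}\quad\big(M_{n-\ell(\alpha)}\cdot\deg c_\alpha(T_X)\big)^2.
\]
\end{theorem}
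\begin{proof}
The monomial symmetric function associated with \(\alpha\) vanishes in fewer than \(\ell(\alpha)\) variables, hence lies in the ideal generated by the elementary symmetric functions of degrees \(\geq\ell(\alpha)\).
So \(c_\alpha(T_X)\) is a sum of terms \(\gamma\cdot c_{n-d}(T_X)\), where \(d\leq n-\ell(\alpha)\) and \(\gamma\) is an integral polynomial of degree \(d\) in the Chern classes of \(T_X\).
By \rref{lemm:invariant}, the class \(c_{n-d}(T_X)\) is an integral combination of classes \([S]\), where \(S\subset X\) is a reduced \(G\)-invariant closed subvariety of pure dimension \(d\).
By \rref{p:map} and \rref{prop:Chern}, the integer \(\delta(X,G)\) divides \((M_{n-\ell(\alpha)}\cdot\deg(\gamma\cap[S]))^2\).
It remains to note that the integers whose square is divisible by \(\delta(X,G)\) form a subgroup of \(\Zz\).
\end{proof}

\section{Actions of Heisenberg groups}

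In this section we fix an elliptic curve \(E\) over \(k\), an integer \(N\geq1\) invertible in \(k\), and a line bundle \(L\) of degree \(N\) on \(E\).

\begin{para}
For a smooth projective variety \(X\) we write, as in \cite{modp,diag},
\[
c_\alpha(X)=\deg c_\alpha(-T_X)\in\Zz \quad\text{and}\quad \lc X\rc=\sum_\alpha c_\alpha(X)b_\alpha\in\Zz[\bb].
\]
Here \(\Zz[\bb]=\Zz[b_1,b_2,\dots]\) is graded by letting \(b_i\) have degree \(i\), and \(b_\alpha=b_{\alpha_1}\cdots b_{\alpha_s}\) for \(\alpha=(\alpha_1,\dots,\alpha_s)\).
The classes \(\lc X\rc\) generate a graded subring \(\Laz\subset\Zz[\bb]\), which is the Lazard ring, whatever the field \(k\) \cite[Theorem~8.2]{Merkurjev}.
\end{para}

\begin{para}
\label{p:Heisenberg}
The automorphisms of \(L\) covering a translation of \(E\) form a central extension of \(E[N]\simeq(\Zz/N)^2\) by \(k^\times\) \cite[\S23]{Mumford}.
As \(k^\times\) is divisible, a basis of \(E[N]\) lifts to two elements of order \(N\).
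Their commutator lies in \(\mu_N\), so together with \(\mu_N\) they generate a group \(H_N\) of order \(N^3\), which is an extension of \(E[N]\) by \(\mu_N\).
It acts on \(E\) and on \(L\), and all its orbits in \(E\) have length \(N^2\).
By \rref{p:map}, if \(X\to E\) is an \(H_N\)-equivariant morphism, then
\[
N^2\quad\text{divides}\quad\delta(X,H_N).
\]
\end{para}

\begin{proposition}
\label{prop:bundles}
For each \(n\geq3\) there is an element \(y_n\in\Laz_n\), independent of \(N\), such that \(\eu(y_n)=0\) and \(c_{(n)}(y_n)=n+1\), and such that \(Ny_n\) is the class of a smooth projective variety \(X\) with an \(H_N\)-action satisfying \(N^2\mid\delta(X,H_N)\).
\end{proposition}
\begin{proof}
Let \(H_N\) act trivially on \(\Pp^1\), and let \(X\) be the bundle of lines in the equivariant vector bundle \(L\oplus\Oc_{\Pp^1}(1)\oplus\Oc^{\oplus n-3}\) over \(E\times\Pp^1\).
Then \(\dim X=n\), and \rref{p:Heisenberg} applies.
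Since \(T_X\) admits the trivial line bundle \(T_E\) as a quotient, we have \(\eu(X)=0\).

Write \(l=c_1(L)\), \(u=c_1(\Oc_{\Pp^1}(1))\) and \(h=c_1(\Oc_X(1))\).
Then \(l^2=u^2=0\) and \(\deg(lu)=N\).
Apart from zeroes, the Chern roots of the class of \(T_X\) are \(2u\), \(h+l\), \(h+u\), and \(h\) taken \(n-3\) times.
The pushforwards of \(h^{n-2},h^{n-1},h^n\) to \(E\times\Pp^1\) are the homogeneous components \(1,-(l+u),lu\) of \((1+l)^{-1}(1+u)^{-1}\).
It follows that each Chern number of \(X\) is the product of \(N\) with an integer independent of \(N\).
Thus \(\lc X\rc=Ny_n\), where \(y_n\) is the class obtained for \(N=1\).
Finally
\begin{align*}
\deg c_{(n)}(T_X)&=\deg\big((h+l)^n+(h+u)^n+(n-3)h^n\big)\\
&=\deg\big((n-1)h^n+n(l+u)h^{n-1}\big)=(n-1)N-2nN,
\end{align*}
so that \(c_{(n)}(X)=(n+1)N\).
\end{proof}

The varieties of \rref{prop:bundles} satisfy \(\chi(X,\Oc_X)=0\).
To reach the arithmetic genus we use cyclic covers.

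\begin{proposition}
\label{prop:surface}
Let \(b\) be an integer such that \(1\leq b<N\).
There is a smooth connected projective surface \(S\) with a faithful \(H_N\)-action such that \(N^2\mid\delta(S,H_N)\) and
\[
\chi(S,\Oc_S)=N\sum_{j=1}^{N-1}j\Big(\Big\lceil\frac{jb}{N}\Big\rceil-1\Big).
\]
\end{proposition}
\begin{proof}
The subgroup \(\mu_N\) acts trivially on \(L^{\otimes N}\).
So this line bundle descends to the elliptic curve \(E/E[N]\), where it has degree \(N^2/N^2=1\).
Pulling back a nonzero section, we obtain an \(H_N\)-invariant section \(s\) of \(L^{\otimes N}\) having \(N^2\) simple zeroes.
Let \(g\) be a section of \(\Oc_{\Pp^1}(N)\) having \(b\) simple zeroes in \(\mathbb{A}^1\), and a zero of order \(N-b\) at infinity.

Consider the line bundle \(Q=L\boxtimes\Oc(1)\) over \(E\times\Pp^1\).
The section \(s\boxtimes g\) of \(Q^{\otimes N}\) is \(H_N\)-invariant, and the support of its divisor \(D\) has simple normal crossings.
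Let \(\pi\colon S'\to E\times\Pp^1\) be the normalization of the subscheme of the total space of \(Q\) defined by \(z^N=s\boxtimes g\).
It is irreducible, because \(D\) has components of multiplicity one, and \(H_N\) acts faithfully on it.
The action lifts to the minimal resolution \(S\) of \(S'\), to which \rref{p:Heisenberg} applies.

The singularities of \(S'\) are \'etale locally toric, hence rational, so that \(\chi(S,\Oc_S)=\chi(S',\Oc_{S'})\).
By \cite[\S3]{EV} we have
\[
\pi_*\Oc_{S'}=\bigoplus_{j=0}^{N-1}Q^{\otimes-j}\Big(\Big\lfloor\frac{jD}{N}\Big\rfloor\Big)=\bigoplus_{j=0}^{N-1}L^{\otimes-j}\boxtimes\Oc\Big(-\Big\lceil\frac{jb}{N}\Big\rceil\Big),
\]
since only the component \(E\times\{\infty\}\) contributes to \(\lfloor jD/N\rfloor\), with multiplicity \(j-\lceil jb/N\rceil\).
The formula follows, as \(\chi(E,L^{\otimes-j})=-jN\) and \(\chi(\Pp^1,\Oc(-c))=1-c\).
\end{proof}

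\begin{para}
\label{p:odd}
Assume that \(N=2a+1\geq3\), and take \(b=2\) in \rref{prop:surface}.
Then
\[
\chi(S,\Oc_S)=N\sum_{j=a+1}^{2a}j=\frac{N(N-1)(3N-1)}{8}.
\]
So if \(N\) is a power of an odd prime \(p\), then \(v_p(\chi(S,\Oc_S))=v_p(N)\).
For \(p\geq5\) this gives equality in \rref{th:tame} for a faithful action on a surface and its structure sheaf, with any prescribed positive valuation.
\end{para}

\begin{para}
\label{p:even}
Assume that \(N=3a+1\geq4\), and take \(b=3\) in \rref{prop:surface}.
Then
\[
\chi(S,\Oc_S)=N\Big(\sum_{j=a+1}^{3a}j+\sum_{j=2a+1}^{3a}j\Big)=\frac{N(N-1)(13N-4)}{18}.
\]
So if \(N\geq16\) is a power of \(4\), then \(v_2(\chi(S,\Oc_S))=v_2(N)+1\).
\end{para}

\section{The cobordism ring}

\begin{definition}
For \(n\in\Nn\) and \(m\geq1\), we let \(J_n(m)\subset\Laz_n\) be the subgroup generated by the classes of the smooth projective varieties \(X\) of pure dimension \(n\) admitting an action of a finite group \(G\) such that \(m\mid\delta(X,G)\).
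We also set
\[
\rho(m)=\prod_pp^{\lceil v_p(m)/2\rceil}\quad\text{and}\quad K_n(m)=\{x\in\rho(m)\Laz_n\text{ such that }m\mid\eu(x)\}.
\]
\end{definition}

\begin{para}
\label{p:ideal}
The group \(J(m)=\bigoplus_nJ_n(m)\) is an ideal of \(\Laz\), as one sees by taking products with varieties carrying the trivial action.
Taking products with the finite set \(\Zz/m'\), acted on by the group \(\Zz/m'\), we find that \(m'J(m)\subset J(mm')\).
In particular \(m\Laz\subset J(m)\).
\end{para}

\begin{lemma}
\label{lemm:primary}
Let \(q\) run over the maximal prime powers dividing \(m\).
Then
\[
J_n(m)=\bigcap_qJ_n(q)\quad\text{and}\quad K_n(m)=\bigcap_qK_n(q).
\]
\end{lemma}
\begin{proof}
Certainly \(J_n(m)\subset J_n(q)\).
Conversely \((m/q)J_n(q)\subset J_n(m)\) by \rref{p:ideal}, and the integers \(m/q\) generate the unit ideal when \(m>1\).
This gives the first equality.
The second holds because \(\Laz_n\) is a free abelian group.
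\end{proof}

\begin{para}
\label{p:generators}
We complete the family of \rref{prop:bundles} by setting
\[
y_1=\lc\Pp^1\rc\quad\text{and}\quad y_2=4\lc\Pp^2\rc-3\lc\Pp^1\rc^2.
\]
Then \(\eu(y_1)=2\), and \(\eu(y_i)=0\) for all \(i\geq2\).
Moreover \(c_{(1)}(y_1)=-2\) and \(c_{(2)}(y_2)=-12\).
By Noether's formula, an element of \(\Laz_2\) is determined by the values on it of the linear forms \(\chi(-,\Oc)\) and \(\eu\).
These values are \((1,0)\) for \(y_2\), and \((0,1)\) for \(y_1^2-\lc\Pp^2\rc\).
So for every smooth projective surface \(S\) we have
\begin{equation}
\label{eq:surface}
\lc S\rc=\chi(S,\Oc_S)\cdot y_2+\eu(S)\cdot(y_1^2-\lc\Pp^2\rc).
\end{equation}
\end{para}

\begin{para}
\label{p:index}
For a partition \(\beta=(\beta_1,\dots,\beta_s)\), write \(y_\beta=y_{\beta_1}\cdots y_{\beta_s}\).
In \(\Zz[\bb]\), the element \(y_\beta\) is the sum of \(c_{(\beta_1)}(y_{\beta_1})\cdots c_{(\beta_s)}(y_{\beta_s})\cdot b_\beta\) and of multiples of monomials \(b_\alpha\) with \(\ell(\alpha)>s\).
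Therefore the elements \(y_\beta\) with \(|\beta|=n\) generate a subgroup \(R_n\subset\Laz_n\), whose index in the degree \(n\) component \(\Zz[\bb]_n\) is
\[
C_n=\prod_{|\beta|=n}\;\prod_j|c_{(\beta_j)}(y_{\beta_j})|.
\]
For \(n\geq1\) we set
\[
D_n=2^{n+4}C_nM_n.
\]
By \rref{p:generators} and \rref{prop:bundles}, every prime factor of \(D_n\) is \(\leq n+1\).
\end{para}

\begin{lemma}
\label{lemm:generators}
Assume that \(\car k\neq p\).
Let \(e\geq1\) and \(f=\lceil e/2\rceil\).
Then \(16p^fy_i\in J(p^e)\) for every \(i\geq2\).
\end{lemma}
\begin{proof}
If \(p\) is odd let \(N=p^f\).
If \(p=2\) let \(N\) be the least power of \(4\) which is \(\geq\max(2^f,16)\).
In both cases \(p^e\) divides \(N^2\), and \(2N\) divides \(16p^f\).
For \(i\geq3\) the statement follows from \rref{prop:bundles}.

Let \(S\) be the surface of \rref{p:odd} if \(p\) is odd, and that of \rref{p:even} if \(p=2\).
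Then \(\lc S\rc\in J(p^e)\), and \(p^e\) divides \(\eu(S)\) by \rref{lemm:Euler}.
As \(p^e\Laz\subset J(p^e)\), we deduce from \eqref{eq:surface} that \(J(p^e)\) contains \(\chi(S,\Oc_S)y_2\), as well as \(p^ey_2\).
This proves the case \(i=2\), because the greatest common divisor of \(\chi(S,\Oc_S)\) and \(p^e\) divides \(2N\).
\end{proof}

We can now prove Theorem A.

\begin{theorem}
\label{th:A}
Let \(n\geq1\), and let \(m\geq1\) be invertible in \(k\).
Then
\[
D_nJ_n(m)\subset K_n(m)\quad\text{and}\quad D_nK_n(m)\subset J_n(m).
\]
If \(m\) has no prime factor \(\leq n+1\), then \(J_n(m)=K_n(m)\).
\end{theorem}
\begin{proof}
Both groups contain \(m\Laz_n\), so the last statement follows from the first, since \(m\) is then prime to \(D_n\).
By \rref{lemm:primary} we may assume that \(m=p^e\) with \(e\geq1\).
Let \(f=\lceil e/2\rceil\).

Let \(X\) be a smooth projective variety of pure dimension \(n\), with an action of a finite group \(G\) such that \(p^e\mid\delta(X,G)\).
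By \rref{p:subgroup} we may take for \(G\) a \(p\)-group.
Then \(p^e\) divides \(\eu(X)\) by \rref{lemm:Euler}.
By \rref{prop:Chern}, the integer \(p^f\) divides \(M_nc_\alpha(X)\) for every partition \(\alpha\).
Thus \(M_n\lc X\rc\in p^f\Zz[\bb]_n\), and therefore
\[
C_nM_n\lc X\rc\in p^fR_n\subset p^f\Laz_n.
\]
This proves the first inclusion.

Conversely let \(x\in K_n(p^e)\), and write \(x=p^fy\) with \(y\in\Laz_n\).
Since \(C_ny\in R_n\), we have
\[
C_nx=p^fa\,y_1^n+p^fz,
\]
where \(a\in\Zz\), and \(z\) lies in the ideal of \(\Laz\) generated by the elements \(y_i\) for \(i\geq2\).
By \rref{lemm:generators} we have \(16p^fz\in J(p^e)\).
As \(\eu(z)=0\), the integer \(2^np^fa=C_n\eu(x)\) is divisible by \(p^e\), so that \(2^np^fa\,y_1^n\in J(p^e)\).
Hence \(2^{n+4}C_nx\in J_n(p^e)\), which proves the second inclusion.
\end{proof}

In view of \rref{lemm:primary}, the next statement takes care of the remaining integers \(m\).

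\begin{proposition}
\label{prop:J_wild}
If \(\car k=p\), then \(J_n(p^e)=p^e\Laz_n\) for all \(n,e\in\Nn\).
\end{proposition}
\begin{proof}
One inclusion was noted in \rref{p:ideal}.
Let \(X\) be a smooth projective variety of pure dimension \(n\), with an action of a finite group \(G\) such that \(p^e\mid\delta(X,G)\).
By \rref{p:subgroup} and \rref{prop:wild}, the integer \(p^e\) divides the Euler characteristic of every integral polynomial in the exterior powers of \(T_X\).
The Hattori--Stong theorem \cite{Hattori,Stong} asserts that these Euler characteristics generate the group of linear forms \(\Laz_n\to\Zz\).
Thus \(\lc X\rc\in p^e\Laz_n\).
\end{proof}

\section{Applications}
\label{sect:app}

We first single out the Euler number among all combinations of Chern numbers.

\begin{corollary}
\label{cor:only_Euler}
Assume that \(\car k\neq p\).
Let \(n\geq1\), and let \(\gamma\colon\Laz_n\to\Zz\) be a linear form.
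Assume that there are real numbers \(\kappa>1/2\) and \(c\) such that
\[
v_p(\gamma\lc X\rc)\geq\kappa\cdot e(X,G)-c
\]
whenever a finite \(p\)-group \(G\) acts on a smooth projective variety \(X\) of pure dimension \(n\).
Then \(\gamma\) is a rational multiple of \(\eu\).
\end{corollary}
\begin{proof}
Otherwise there is \(z\in\Laz_n\) with \(\eu(z)=0\) and \(\gamma(z)\neq0\).
For each \(f\in\Nn\) we have \(D_np^fz\in J_n(p^{2f})\) by \rref{th:A}.
In view of \rref{p:subgroup}, we may thus find \(X\) and a \(p\)-group \(G\) such that \(e(X,G)\geq2f\) and \(v_p(\gamma\lc X\rc)\leq f+v_p(D_n\gamma(z))\).
This contradicts the assumption when \(f\) is large.
\end{proof}

Next we bound how far a \(p\)-group of automorphisms can be from being abelian.

\begin{corollary}
\label{cor:abelian}
Assume that \(\car k\neq p\).
Let a finite \(p\)-group \(G\) act faithfully on a smooth connected projective variety \(X\) of dimension \(n\).
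Let \(c\neq0\) be a Chern number of \(X\), or the integer \(\chi(X,\Oc_X)\).
Then \(G\) has an abelian subgroup \(A\), generated by \(n\) elements and fixing a point of \(X\), such that
\[
v_p([G:A])\leq2v_p(c)+2\sigma_p(n)+v_p(n!).
\]
In particular \([G:A]\) divides \(c^2\) when \(p>n+1\).
\end{corollary}
\begin{proof}
By \rref{prop:Chern} or \rref{cor:B}, there is a point \(x\) whose stabilizer \(G_x\) satisfies \(v_p([G:G_x])\leq2v_p(c)+2\sigma_p(n)\).
The group \(G_x\) acts faithfully on the tangent space at \(x\), since its order is invertible in \(k\).
Representations of \(p\)-groups over \(k\) are monomial, so in a suitable basis the diagonal elements of \(G_x\) form a subgroup \(A\) of index dividing \(n!\).
\end{proof}

The following extends to all projective varieties the bound on the group of translations preserving a line bundle on an abelian variety.

\begin{corollary}
Let a finite group \(G\) act on a connected reduced projective variety \(X\) of dimension \(n\).
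Let \(L\) be a line bundle such that \(g^*L\simeq L\) for all \(g\in G\).
Then \(\delta(X,G)\) divides \((M_n\cdot\chi(X,L))^2\).
\end{corollary}
\begin{proof}
The pairs consisting of an element of \(G\) and a lifting of its action to \(L\) form a central extension of \(G\) by \(k^\times\).
Its class is killed by \(|G|\), and \(k^\times\) is divisible, so the class comes from the finite group of \(|G|\)-th roots of unity.
Thus \(L\) is equivariant for a finite group surjecting onto \(G\), to which we apply \rref{cor:B}.
\end{proof}

For abelian \(p\)-groups, fixed points can be pulled back along maps of degree prime to \(p\); see \cite{Browder} in topology and \cite{fpt} for varieties.
Here is a version for arbitrary groups and degrees.

\begin{corollary}
Let \(G\) be a finite group, and \(f\colon Y\to X\) a \(G\)-equivariant morphism of degree \(d\) between integral projective varieties of dimension \(n\), with \(X\) smooth.
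Then \(\delta(Y,G)\) divides \((M_nd)^2\cdot\delta(X,G)\).
\end{corollary}
\begin{proof}
Let \(x\) be a point of \(X\).
Since \(X\) is smooth, the derived pullback of the skyscraper sheaf \(\Oc_x\) has a class \(y\in K_0'(Y;G_x)\).
By the projection formula, \(\chi(y)\) is the rank of the perfect complex \(Rf_*\Oc_Y\), namely \(d\).
By \rref{cor:B} and \rref{p:subgroup}, the integer \(\delta(Y,G)\) divides \((M_nd)^2\cdot[G:G_x]\).
We conclude by letting \(x\) vary.
\end{proof}

Finally, the \emph{\(G\)-index} \(\ind_G(X)\) of a projective variety \(X\) was introduced in \cite[\S1]{ed} as the index of the twist of \(X\) by a versal \(G\)-torsor.
It is shown there to generate the image of the degree map \(\CH_G(X)\to\Zz\) on the equivariant Chow group of \cite{EG}.
It turns out that the orbits determine this arithmetic invariant up to a square.

\begin{corollary}
Let a finite group \(G\) act on a projective variety \(X\) of dimension \(\leq n\).
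Then \(\ind_G(X)\) divides \(\delta(X,G)\), and \(\delta(X,G)\) divides \((M_n\cdot\ind_G(X))^2\).
\end{corollary}
\begin{proof}
The first statement holds because each orbit has a class in \(\CH_G(X)\).
Let \(V\) be a representation on which \(G\) acts freely outside a closed subset of large codimension.
The image of the degree map is generated by the generic degrees over \(V\) of the reduced \(G\)-invariant closed subvarieties \(T\subset X\times V\) of pure dimension \(\dim V\).
By homotopy invariance \cite[\S4]{Thomason}, the class \([\Oc_T]\in K_0'(X\times V;G)\) is the pullback of some \(x\in K_0'(X;G)\).
Restricting to the generic fiber of \(X\times V\to V\), we see that \(\chi(x)\) is the generic degree of \(T\).
So \(\ind_G(X)\) lies in the image of \(\chi\colon K_0'(X;G)\to\Zz\), and \rref{cor:B} applies.
\end{proof}

\end{document}
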